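\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemme}[defi]{Lemma}

\newcommand{\nero}{\smallskip$\bullet\quad$\rm}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\HS}[1]{\lVert{#1}\rVert_{\rm HS}}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\inj}{{\rm inj}}
\newcommand{\Jac}{{\rm Jac}}

\title{Magnetic ground states and the genus of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} On a closed Riemann surface of genus $g$ we maximize the product of the area and the magnetic ground state energy, over all conformal metrics and all closed potentials. Colbois, Provenzano and Savo bounded this supremum by the squared diameter of the Jacobian torus, and asked whether its infimum $\Lambda_1(\Sigma_g)$ over all conformal classes is positive. We show that their bound is sharp up to an absolute constant in every conformal class, and that $\Lambda_1(\Sigma_g)/g$ converges to a number in $(0,\pi]$.

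The main result is a sharp asymptotic formula. Along every sequence of hyperbolic surfaces which converges locally to the hyperbolic plane, with systole bounded below, the supremum is asymptotic to $\pi g$, and almost maximizing metrics are asymptotically hyperbolic in a weak sense. The reason is that such surfaces carry flat line bundles whose ground state energy almost reaches the Ramanujan bound $\frac14$, once an electric potential of vanishing mean is added. No expansion hypothesis is needed.

\section{Introduction}

The subject of this paper is the largest ground state energy that Aharonov--Bohm fluxes can produce on a surface of given genus. This section fixes the notation and describes the problem. The results are stated in Section \ref{sec:results}.

Let $\Sigma_g$ be the closed orientable surface of genus $g\geq1$, and let $h$ be a metric on it, of area $\abs h$. A {\it closed potential} is a smooth, real, closed $1$-form $A$. We put $d^Au=du-iuA$ and let $\Delta_A=(d^A)^{\star}d^A$ be the magnetic Laplacian. Its lowest eigenvalue is the {\it ground state energy}
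$$
\lambda_1(\Sigma_g,h,A)=\min_{u\neq0}\frac{E_A(u)}{\int\abs u^2dv_h},\qquad E_A(u)=\int_{\Sigma_g}\abs{d^Au}_h^2\,dv_h .
$$
The energy $E_A$ is conformally invariant. The spectrum of $\Delta_A$ depends only on the fluxes $\frac1{2\pi}\oint A$ modulo integers, that is, on a flat unitary line bundle. One has $\lambda_1=0$ exactly when all fluxes are integers.

The {\it Jacobian torus} $\Jac(\Sigma_g,h)$ is the space of harmonic $1$-forms, with the $L^2$ norm, divided by the lattice of forms with integral periods. It is a flat torus of dimension $2g$ and volume $1$.

Colbois, Provenzano and Savo \cite{CPS} introduced the invariants
\begin{align*}
\Lambda_1(\Sigma_g,[h],A)&=\sup_{h'\in[h]}\abs{h'}\,\lambda_1(\Sigma_g,h',A),\\
\Lambda_1(\Sigma_g,[h])&=\sup_{A}\Lambda_1(\Sigma_g,[h],A),\qquad
\Lambda_1(\Sigma_g)=\inf_{[h]}\Lambda_1(\Sigma_g,[h]).
\end{align*}
From an estimate of \cite{CEIS} they deduced that
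\begin{equation}\label{upper}
\Lambda_1(\Sigma_g,[h])\leq4\pi^2\,{\rm diam}(\Jac(\Sigma_g,h))^2 .
\end{equation}
In genus one they showed that \eqref{upper} is an equality, that flat metrics are the maximizers, and that $\Lambda_1(\Sigma_1)=8\pi^2/(3\sqrt3)$. In higher genus they raised two questions.

\nero Is $\Lambda_1(\Sigma_g)$ positive?

\nero Is the hyperbolic metric a maximizer? They observed that it is not in sufficiently degenerate conformal classes.

\subsection{Preliminary comments}

The first question asks for a flat line bundle with a spectral gap on {\it every} Riemann surface. For graphs the model is the theorem of Marcus, Spielman and Srivastava \cite{MSS}: every finite graph has a signing whose largest eigenvalue is at most the spectral radius of the universal cover. On a hyperbolic surface the corresponding value is $\frac14$, the bottom of the spectrum of the hyperbolic plane $\Hyp$.

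The literal analogue of that theorem is false. Hatcher and Petri \cite{HP} construct hyperbolic surfaces of every genus $g\geq3$ all of whose double covers have an arbitrarily small new eigenvalue. Their test function lives on a homologically trivial pair of pants, so it works for every closed potential. Thus no lower bound valid for all surfaces can come from the hyperbolic metric itself.

Gaps close to $\frac14$ are known for random covers and random flat bundles whose degree or rank tends to infinity; see Hide and Magee \cite{HM}, Zargar \cite{Za} and Hide \cite{Hi}. The closest result to our main theorem is due to Song \cite{So}. He proves that, for strongly convergent representations of a fixed surface group, the least energy of equivariant maps to spheres tends to $\pi(g-1)$ in our normalization. Here the rank is one and the surface is prescribed, so these random matrix methods are not at our disposal.

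As for the Jacobian, its short lattice vectors were studied by Buser and Sarnak \cite{BuSa} and by Balacheff, Parlier and Sabourau \cite{BPS}. Its behavior when one geodesic is pinched is described in \cite{BMMS}.

\section{The results of the paper}\label{sec:results}

For $g\geq2$ we represent a conformal class by its hyperbolic surface $X$, of area $\abs X=4\pi(g-1)$. We then write $\Lambda_1(X,A)$, $\Lambda_1(X)$ and $\Jac(X)$.

\subsection{The invariant of an arbitrary conformal class}

Call a primitive closed geodesic $\gamma$ {\it short} if $\ell(\gamma)\leq2\,{\rm arcsinh}\,1$, and put
$$
\mathcal S(X)=g+\sum_{\gamma\text{ short, non-separating}}\frac1{\ell(\gamma)} .
$$

\begin{thm}\label{thm:all} There are absolute constants $c,C>0$ such that every closed orientable hyperbolic surface $X$ satisfies
$$
c\,\mathcal S(X)\leq\Lambda_1(X)\leq4\pi^2\,{\rm diam}(\Jac(X))^2\leq C\,\mathcal S(X).
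$$
The first inequality is realized by a potential with fluxes in $\frac12\mathbb Z$.
\end{thm}

So \eqref{upper} can be reversed, with a constant that depends neither on the genus nor on the conformal class. In particular the first question has a positive answer. More precisely:

\begin{thm}\label{thm:genus} The sequence $\Lambda_1(\Sigma_g)$ is subadditive. There is a constant $\kappa\in(0,\pi]$ such that
$$
\Lambda_1(\Sigma_g)\geq\kappa g\quad\text{for all $g\geq1$},\qquad\lim_{g\to\infty}\frac{\Lambda_1(\Sigma_g)}g=\kappa .
$$
\end{thm}

\subsection{Main result: the Ramanujan bound in large genus}

\begin{defi} A sequence $X_n$ of closed orientable hyperbolic surfaces is {\rm locally hyperbolic-planar}, or {\rm admissible} for short, if the systoles are bounded below by some $\ell_0>0$ and, for every $R>0$,
$$
\lim_{n\to\infty}\frac{\abs{\{x\in X_n:\inj(x)<R\}}}{\abs{X_n}}=0 .
$$
\end{defi}

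The second condition is Benjamini--Schramm convergence to $\Hyp$. It forces the genus $g_n$ to tend to infinity. Every sequence whose systoles tend to infinity, however slowly, is admissible.

\begin{thm}\label{thm:main} For every admissible sequence,
$$
\lim_{n\to\infty}\frac{\Lambda_1(X_n)}{g_n}=\pi .
$$
\end{thm}

The lower bound is the difficult half. It follows from the next statement, which concerns the hyperbolic metric itself.

\begin{thm}\label{thm:ram} Let $X_n$ be admissible and let $0<z_0<\frac14$. There are closed potentials $A_n$ and smooth functions $V_n$ on $X_n$ such that
$$
\Delta_{A_n}+V_n>z_0,\qquad0\leq V_n\leq\frac14,\qquad\lim_{n\to\infty}\frac1{\abs{X_n}}\int_{X_n}V_n=0 .
$$
\end{thm}

We obtain $(A_n,V_n)$ by minimizing a spectral barrier. At a minimum, the Hessian in the $2g$ directions of the Jacobian is non-negative. On the other hand, a state of energy $z<\frac14$ gains energy under a change of flux, at an average rate proportional to $\sqrt{1-4z}$. The two facts are compatible only if $V_n$ is negligible.

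Spectral barriers go back to Batson, Spielman and Srivastava \cite{BSS}. Potential-function arguments for signings and for free spectral edges appear in \cite{JSS,WLZ}. On a surface the fluxes cannot be changed one edge at a time, and harmonic forms take the place of edges.

\subsection{Almost maximizing metrics}

The second question has a positive answer asymptotically, in the following weak sense. We write $\norm\cdot_{H^{-1}}$ for the norm dual to $\big(\int\abs{d\zeta}^2+\zeta^2\big)^{1/2}$.

\begin{thm}\label{thm:shape} Let $X_n$ be admissible, with hyperbolic metrics $h_n$. Let $\rho_nh_n$ be conformal metrics of area $\abs{X_n}$, and let $A_n$ be closed potentials such that
$$
\abs{X_n}\,\lambda_1(X_n,\rho_nh_n,A_n)/\Lambda_1(X_n)\to1 .
$$
Then $\norm{\rho_n-1}^2_{H^{-1}}=o(\abs{X_n})$.
\end{thm}

{\bf Some remarks.}
\begin{enumerate}[1)]
\item We do not prove that $\kappa=\pi$. By Theorem \ref{thm:genus}, this is equivalent to the inequality $\Lambda_1(\Sigma_g,[h])\geq\pi g$ for all Riemann surfaces, which we leave open.

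\item In large genus \eqref{upper} is not asymptotically an equality. A ball of radius ${\rm diam}(\Jac)$ in $\mathbb R^{2g}$ has volume at least $1$, so the right-hand side of \eqref{upper} is at least $4\pi(g!)^{1/g}\geq\frac4e\,\pi g$.

\item For Weil--Petersson random surfaces, the systole is at least $\ell_0$ with probability $1-O(\ell_0^2)$, and Benjamini--Schramm convergence holds in probability \cite{Mi,Mo}. Hence $\Lambda_1(X)/g\to\pi$ in probability.
\end{enumerate}

The paper is organized as follows. Section \ref{sec:dual} gives a dual description of $\Lambda_1$. Theorem \ref{thm:all} is proved in Section \ref{sec:all}. Section \ref{sec:local} contains the analysis on admissible sequences, which is used in Section \ref{sec:ram} to prove Theorem \ref{thm:ram}. The remaining theorems are deduced in Section \ref{sec:end}.

\section{A dual description of the conformal invariant}\label{sec:dual}

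A {\it unit section} is a map $u$ of class $H^1$ from $\Sigma_g$ to a separable complex Hilbert space, with $\abs u=1$ almost everywhere. The next lemma is the ground state version of the known link between conformal eigenvalues and maps to spheres; see for instance \cite{KS}.

\begin{lemme}\label{lem:dual} For every closed potential $A$,
$$
\Lambda_1(\Sigma_g,[h],A)=\min\{E_A(u):u\text{ is a unit section}\}.
$$
\end{lemme}

\begin{proof} Call the left-hand side $\Lambda$. Using the components of a unit section $u$ as test functions and summing, we get $\abs{h'}\lambda_1(\Sigma_g,h',A)\leq E_A(u)$ for all $h'\in[h]$. Thus $\Lambda\leq E_A(u)$.

If the fluxes are integers, there is a unit section of zero energy. Otherwise $E_A$ is the square of a Hilbert norm on $H^1(\Sigma_g,\mathbb C)$. Let $\rho$ range over the smooth positive functions of integral $1$. By Rellich's theorem, the form $\int\rho\abs u^2$ is represented on this Hilbert space by a compact operator $K_\rho$, of norm $1/\lambda_1(\Sigma_g,\rho h,A)$.

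The non-negative operators $T$ with ${\rm tr}\,T\leq1$ form a convex, weak-$\star$ compact set. The pairing ${\rm tr}(TK_\rho)$ is affine and continuous in each variable. The minimax theorem \cite{Si} therefore gives
$$
\max_T\inf_\rho{\rm tr}(TK_\rho)=\inf_\rho\max_T{\rm tr}(TK_\rho)=1/\Lambda .
$$
Diagonalizing an optimal $T$, we obtain $v=(v_1,v_2,\dots)$ with $E_A(v)\leq1$ and $\int\rho\abs v^2\geq1/\Lambda$ for all $\rho$. Hence $\abs v^2\geq1/\Lambda$ almost everywhere. Since
\begin{equation}\label{normalize}
\abs{d^A(v/\abs v)}\leq\abs{d^Av}/\abs v,
\end{equation}
the unit section $v/\abs v$ has energy at most $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}: arbitrary conformal classes}\label{sec:all}

The middle inequality is \eqref{upper}. In this section $C$ denotes absolute constants.

\subsection{A graph adapted to the surface}

We recall the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bu}. Short geodesics are simple and pairwise disjoint. A short geodesic $\gamma$ of length $\ell$ has a collar
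$$
\mathcal C_\gamma=(-w,w)\times\mathbb R/\mathbb Z,\qquad dt^2+\ell^2\cosh^2t\,d\theta^2,\qquad\sinh w=\frac1{\sinh(\ell/2)}\geq1 .
$$
The collars are disjoint, and they meet no simple closed geodesic disjoint from their cores. Outside the collars $\sinh(\inj)\geq1$. Inside a collar, at distance $d$ from its boundary, $\sinh(\inj)\geq e^{-d}$. The circles $t={\rm const}$ have length at most $3$, and the conformal modulus is
\begin{equation}\label{modulus}
\int_{-w}^w\frac{dt}{\ell\cosh t}=\frac2\ell\arctan(\sinh w)\in\Big[\frac\pi{2\ell},\frac\pi\ell\Big].
\end{equation}

Let $X_0$ be the complement of the narrower collars $\{\abs t<w-\frac12\}$. Within distance $\frac14$ of $X_0$ we have $\inj>\frac14$. Put $\delta=\frac1{100}$ and choose a maximal $\delta$-separated subset of $X_0$. It is the vertex set of a graph $\mathcal G$, whose edges are the geodesic segments joining vertices at distance at most $3\delta$.

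By comparing areas, every ball of radius $1$ contains at most $C$ vertices, and $\mathcal G$ has at most $C_0g$ edges, for an absolute constant $C_0\geq1$. By cutting it into arcs of length at most $\delta$, every loop in $X_0$ is seen to be homotopic in $X$ to a loop in $\mathcal G$.

\subsection{The lower bound}

Up to gauge, the potentials with fluxes in $\frac12\mathbb Z$ are the elements of $H^1(X,\mathbb Z/2)$. Let $\Lambda$ be the maximum of $\Lambda_1(X,A)$ over them.

\medskip
{\bf Step 1: the collars.} A non-separating simple geodesic is non-zero in $H_1(X,\mathbb Z/2)$. It therefore has flux $\frac12$ modulo $1$ for exactly half of these potentials. In that case every unit section satisfies $\int_0^1\abs{d^Au(\partial_\theta)}^2d\theta\geq\pi^2$ on almost every circle of the collar. By \eqref{modulus}, its energy in the collar is at least $\pi^3/(2\ell)$. Averaging over $A$ and using Lemma \ref{lem:dual}, we get
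$$
\Lambda\geq\frac{\pi^3}4\big(\mathcal S(X)-g\big).
$$

{\bf Step 2: from sections to signs.} Fix one of these potentials $A$, and a unit section $u$ with $E_A(u)\leq\Lambda$. On each ball $B_x=B(x,5\delta)$ centered at a vertex, let $\phi_x$ be a primitive of $A$ obtained by integrating from a common base point. Put $u^x=e^{-i\phi_x}u$, so that $\abs{du^x}=\abs{d^Au}$. If $xy$ is an edge, then $u^y=\sigma_{xy}u^x$ on $B(y,\delta)$, with $\sigma_{xy}=\pm1$. The product of these signs along a loop of $\mathcal G$ is $e^{i\oint A}$.

Let $m_x$ be the mean of $u^x$ on $B(x,\delta)$. The Poincar\'e inequality on $B_x$ gives
$$
(1-\abs{m_x})^2+\abs{m_x-\sigma_{xy}m_y}^2\leq C\int_{B_x}\abs{d^Au}^2 .
$$
If $v_x$ is a unit vector nearest to $m_x$, it follows that $\sum_{xy}\abs{v_x-\sigma_{xy}v_y}^2\leq C\Lambda$.

We now use the rounding of Goemans and Williamson \cite{GW}. Let $\epsilon_x$ be the sign of ${\rm Re}\scal{v_x}{\xi}$, where $\xi$ is a standard Gaussian vector in the real span of the $v_x$. The probability that $\epsilon_x\sigma_{xy}\epsilon_y=-1$ is the angle between $v_x$ and $\sigma_{xy}v_y$ divided by $\pi$. This is at most $\frac12\abs{v_x-\sigma_{xy}v_y}$. By the Cauchy--Schwarz inequality, for some choice of $\xi$ the number of such edges is at most
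$$
K=C\sqrt{g\Lambda}.
$$
This set of edges determines $e^{i\oint A}$ on all loops of $\mathcal G$.

\medskip
{\bf Step 3: counting.} Complete the short geodesics to a pants decomposition. Its curves are homotopic into $X_0$, and they span a $g$-dimensional subspace of $H_1(X,\mathbb Z/2)$. So our potentials induce at least $2^g$ different holonomies on $\mathcal G$. If $m\leq C_0g$ is the number of edges, Step 2 gives, for $0<t\leq1$,
$$
2^g\leq\sum_{j\leq K}\binom mj\leq t^{-K}(1+t)^m\leq t^{-K}e^{tC_0g}.
$$
Taking $t=\log2/(2C_0)$ we obtain $K\geq g/C$, hence $\Lambda\geq g/C$. Together with Step 1, this proves the first inequality of the theorem.

\subsection{The upper bound}

By Poincar\'e duality, $\Jac(X)$ is isometric to $H_1(X,\mathbb R)/H_1(X,\mathbb Z)$ with the norm
$$
\norm c=\sup\Big\{\Big|\int_c\alpha\Big|:\alpha\text{ harmonic},\ \norm\alpha_{L^2}=1\Big\}.
$$
For each short geodesic $\gamma$ we add to $\mathcal G$ an edge $e_\gamma$. It consists of a segment $\theta={\rm const}$ crossing the narrower collar, extended at both ends to a vertex by arcs of length at most $\delta$. The complement of $X_0$ and of these segments is a union of disjoint discs. Hence the cycles of the enlarged graph generate $H_1(X,\mathbb Z)$.

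Every real cycle of a finite graph differs from an integral cycle by a cycle with coefficients in $[-1,1]$. Indeed, if there are edges with non-integral coefficient, they contain a loop. We add a multiple of this loop until a first coefficient becomes an integer, and we repeat.

So every point of $\Jac(X)$ is represented by a cycle $c=\sum_ec_e\,e$ with $\abs{c_e}\leq1$. The coefficient of $e_\gamma$ is, up to sign, the intersection number of $c$ and $\gamma$. It vanishes when $\gamma$ is separating.

Let $\alpha$ be harmonic. At a point within $2\delta$ of $X_0$, the value $\abs\alpha^2$ is at most $C$ times the integral of $\abs\alpha^2$ over the ball of radius $\frac15$ around the point. By bounded overlap,
$$
\sum_{e\in\mathcal G}\Big|\int_e\alpha\Big|^2\leq C\norm\alpha^2_{L^2}.
$$
Let $I(\theta)$ be the integral of $\alpha$ across the narrower collar at the angle $\theta$. By \eqref{modulus} and the Cauchy--Schwarz inequality, $\int_0^1\abs{I(\theta)}d\theta\leq\sqrt{\pi/\ell}\,\norm\alpha_{L^2(\mathcal C_\gamma)}$. As $\alpha$ is closed, $I(\theta)$ and $\int_{e_\gamma}\alpha$ differ by integrals over arcs of bounded length near the two boundary circles. These are at most $C\norm\alpha_{L^2(\mathcal C_\gamma)}$. Thus
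$$
\Big|\int_{e_\gamma}\alpha\Big|\leq C\ell(\gamma)^{-1/2}\norm\alpha_{L^2(\mathcal C_\gamma)} .
$$
Summing over the edges and using the Cauchy--Schwarz inequality once more, we find $\norm c^2\leq C\mathcal S(X)$. \qed

\section{Analysis on admissible sequences}\label{sec:local}

From now on $X=X_n$ runs through an admissible sequence, and we drop the index.

\nero The symbol $o(g)$ refers to $n\to\infty$ with all other parameters fixed. It is always uniform in the potential $A$.

\subsection{Radial operators}

A function $u$ on $X$ lifts to the function $\tilde u(x)=e^{-i\int_o^xA}u(x)$ on $\Hyp$, where $o$ is a base point. This turns $d^A$ into $d$ and $\Delta_A$ into the non-negative Laplacian $\Delta$. Deck transformations multiply $\tilde u$ by constants of modulus one.

We use the following standard facts \cite[Chapter 1]{Iw}. Let $\Phi_t(r)$ be the radial solution of $\Delta\Phi_t=t\Phi_t$ with $\Phi_t(0)=1$. If $\Delta\tilde u=t\tilde u$, the mean of $\tilde u$ on the circle of radius $r$ around $x$ is $\Phi_t(r)\tilde u(x)$. Moreover
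$$
\Phi_{\sigma(1-\sigma)}(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\theta)^{-\sigma}d\theta .
$$
For real $\sigma$ this expression is convex in $\sigma$, and it is symmetric about $\sigma=\frac12$. Therefore
\begin{equation}\label{spherical}
\text{$\Phi_t(r)$ is positive and non-increasing in $t\in[0,\tfrac14]$,}\qquad\abs{\Phi_t}\leq\Phi_{1/4}\ \text{ for $t\geq\tfrac14$}.
\end{equation}

A radial function $k\in L^2(\Hyp)$ supported in $\{r\leq R\}$ defines an operator $S_k$ on $L^2(X)$, by convolution of the lift with $k$. On an eigenfunction of $\Delta_A$ with eigenvalue $t$, it acts by the scalar $\hat k(t)=\int_\Hyp k\,\Phi_t$.

The kernel $S_k(x,y)$ is a sum over the lifts of $y$ within distance $R$ of a lift of $x$. There is at most one such lift if $\inj(x)>R$. In general their number is bounded in terms of $R$ and $\ell_0$. Hence the Hilbert--Schmidt norm satisfies
\begin{equation}\label{hs}
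\HS{S_k}^2=\abs X\,\norm k^2_{L^2(\Hyp)}+o(g).
\end{equation}

Let $0<z<\frac14$ and write $z=s(1-s)$ with $\frac12<s<1$. The Green function of $\Delta-z$ on $\Hyp$ is the Legendre function $G(r)=\frac1{2\pi}Q_{s-1}(\cosh r)$. It is positive and decreasing, it belongs to $L^2(\Hyp)$, and $G,G'=O(e^{-sr})$ at infinity.

Fix a smooth cutoff $\chi_0:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $R>2$ put $k_R=\chi_0(r-R)G$. Then $(\Delta-z)k_R$ is the Dirac mass plus a smooth radial function $b_R$. Since $s>\frac12$, we have $\norm{b_R}_{L^2(\Hyp)}\to0$ as $R\to\infty$. Pairing with $\Phi_t$ gives
\begin{equation}\label{parametrix}
(t-z)\hat k_R(t)=1+\hat b_R(t).
\end{equation}

\begin{lemme}\label{lem:resolvent} Let $0<z<z_1<\frac14$, and let $\Pi_A$ be the spectral projection of $\Delta_A$ on $[0,z_1]$. Then ${\rm rank}\,\Pi_A=o(g)$. Moreover the operator
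$$
M=(\Delta_A+z_1\Pi_A-z)^{-1}
$$
satisfies $\HS{M-S_{k_R}}^2\leq(z_1-z)^{-2}\norm{b_R}_{L^2(\Hyp)}^2\abs X+o(g)$.
\end{lemme}

\begin{proof} If $0\leq t\leq z$, then $\hat k_R(t)>0$, so $\hat b_R(t)\leq-1$ by \eqref{parametrix}. Hence $\Delta_A$ has at most $\HS{S_{b_R}}^2$ eigenvalues in $[0,z]$. By \eqref{hs}, and since $R$ is arbitrary, this number is $o(g)$. The same argument applies to $z_1$.

On an eigenfunction with eigenvalue $t>z_1$, the operator $M-S_{k_R}$ acts by $-\hat b_R(t)/(t-z)$. On the remaining $o(g)$ eigenfunctions it is bounded by $(z_1-z)^{-1}+\norm{k_R}_{L^1(\Hyp)}$. We conclude by \eqref{hs}.
\end{proof}

\subsection{Harmonic forms}

Let $\alpha_1,\dots,\alpha_{2g}$ be an orthonormal basis of real harmonic $1$-forms. Let $P$ be the orthogonal projection on their span, and put $\beta=\sum_j\abs{\alpha_j}^2$. We compare $P$ with the operator defined on lifted forms by
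$$
P_R\,\omega(x)=\int_{B(x,R)}\frac{\tau\omega(y)}{4\pi\cosh^2(r/2)}\,dy ,
$$
where $r=d(x,y)$ and $\tau$ is parallel transport from $y$ to $x$. The next lemma is a version of Kazhdan's theorem on Bergman metrics; see the appendix of \cite{Mc}.

\begin{lemme}\label{lem:bergman} Put $\theta_R=\tanh^2(R/2)$. Then $\HS{P-P_R}^2=2g(1-\theta_R)+o(g)$. The function $\beta$ is bounded in terms of $\ell_0$, and $\int_X\abs{\beta-\frac1{2\pi}}=o(g)$.
\end{lemme}

\begin{proof} Work in the disc model centered at $x$. The Euclidean components of a harmonic form $\alpha$ are harmonic functions. So the mean of $\tau\alpha$ on the circle of radius $r$ is $\alpha(x)/\cosh^2(r/2)$. Since
$$
\int_0^R\frac{\sinh r}{2\cosh^4(r/2)}\,dr=\theta_R,
$$
we get $P_R\alpha=\theta_R\alpha$. The same integral shows that $\int_X\abs{P_R(x,y)}^2dy=\theta_R/2\pi$ when $\inj(x)>R$. As in \eqref{hs}, it follows that $\HS{P_R}^2=2g\theta_R+o(g)$. The first assertion follows, because $\HS P^2=2g$ and ${\rm tr}(PP_R)=2g\theta_R$.

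When $\inj(x)>R$, Bessel's inequality gives $\theta_R^2\beta(x)\leq\theta_R/2\pi$. Taking $R=\ell_0/3$ shows that $\beta$ is bounded. Taking $R$ large shows that the positive part of $\beta-\frac1{2\pi}$ has integral $o(g)$. Finally, $\int_X(\beta-\frac1{2\pi})=2$.
\end{proof}

\subsection{A computation in the hyperbolic plane}

The value $\frac14$ enters through the following inequality.

\begin{lemme}\label{lem:model} Let $Y(r)=-4\pi\tanh(r/2)\,G'(r)$. Let $\nu$ be a positive measure on $[0,\infty)$ with finite moments, of mass $m$, such that $\int t\,d\nu\leq zm$. Then $c(r)=\int\Phi_t(r)\,d\nu(t)$ satisfies $\abs{c'}\leq m$ and
$$
-\int_0^\infty Y(r)\,c'(r)\,dr\leq(1-s)\,m .
$$
\end{lemme}

\begin{proof} From $(\sinh r\,\Phi_t')'=-t\sinh r\,\Phi_t$ and $\abs{\Phi_t}\leq1$ we get $\abs{\Phi_t'}\leq t$. Hence $\abs{c'}\leq m$. Write $\Phi=\Phi_z$.

\medskip
{\bf Step 1: $c/\Phi$ is non-decreasing.} By \eqref{spherical}, $(z-t)\Phi_t\geq(z-t)\Phi$ for all $t\geq0$. Therefore
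$$
\big(\sinh r\,(c'\Phi-c\Phi')\big)'=\sinh r\,\Phi\int(z-t)\Phi_t\,d\nu\geq\sinh r\,\Phi^2\int(z-t)\,d\nu\geq0 .
$$
The function differentiated on the left vanishes at $r=0$, which proves the claim.

\medskip
{\bf Step 2: $Y'$ changes sign once.} Use the variable $\xi=\sinh^2(r/2)$, and denote $d/d\xi$ by a dot. With $p=\xi(1+\xi)\dot G$ and $q=\xi(1+\xi)\dot\Phi$, the radial equations read
$$
\dot p=-zG,\qquad\dot q=-z\Phi .
$$
At $\xi=0$ we have $G\sim-\frac1{4\pi}\log\xi$ and $p\to-\frac1{4\pi}$. Also $Y=-4\pi\xi\dot G$, so $Y(0)=1$ and $Y(\infty)=0$. Differentiating $(1+\xi)Y=-4\pi p$ twice gives
$$
\frac d{d\xi}\big((1+\xi)^2\dot Y\big)=4\pi z(1+\xi)\dot G<0 .
$$
So there is $r_0\geq0$ such that $Y'\geq0$ on $(0,r_0)$ and $Y'\leq0$ on $(r_0,\infty)$.

\medskip
{\bf Step 3: $\int_0^\infty(-Y')\Phi\,dr=s$.} Put
$$
N=\frac{pq}{1+\xi}+z\xi G\Phi+\frac12(p\Phi+qG).
$$
The radial equations give $\dot N=\xi\dot G\dot\Phi$, and $N(0)=-\frac1{8\pi}$.

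At infinity $G\sim a\xi^{-s}$ and $\Phi\sim b\xi^{s-1}$, and these asymptotics may be differentiated. The Wronskian $p\Phi-qG$ is the constant $-\frac1{4\pi}$, so $(2s-1)ab=\frac1{4\pi}$. Hence
$$
N(\infty)=\Big(2z-\frac12\Big)ab=-\frac{(2s-1)^2}2\,ab=-\frac{2s-1}{8\pi}.
$$
Integrating by parts,
$$
\int_0^\infty(-Y')\Phi\,dr=1-4\pi\int_0^\infty\xi\dot G\dot\Phi\,d\xi=1-4\pi\big(N(\infty)-N(0)\big)=s .
$$

By the three steps, and since $c(0)=m$,
$$
\int_0^\infty(-Y')\,c\,dr\geq\frac{c(r_0)}{\Phi(r_0)}\int_0^\infty(-Y')\Phi\,dr\geq sm .
$$
The lemma follows, because $-\int Yc'=m-\int(-Y')c$.
\end{proof}

\subsection{The response to a change of flux}

Let $U$ be a smooth map from $X$ to a finite-dimensional Hermitian space. For a bounded operator $S$ on $L^2(X)$, acting on each component, put
$$
\mathcal T(S)=\sum_{j=1}^{2g}\scal{SU_j}{U_j}_{L^2},\qquad U_j=\scal{\alpha_j}{d^AU}.
$$
Here the pairing of the real form $\alpha_j$ with $d^AU$ is complex linear in $U$. The functional $\mathcal T$ is monotone on self-adjoint operators. If $S$ is Hilbert--Schmidt, then
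\begin{equation}\label{kernel}
\mathcal T(S)=\iint_{X\times X}S(x,y)\,\scal{P(x,y)\,d^AU(y)}{d^AU(x)}\,dx\,dy ,
\end{equation}
and so
\begin{equation}\label{Tbound}
\abs{\mathcal T(S)}\leq\sup\abs{d^AU}^2\,\HS S\,\HS P .
\end{equation}

\begin{prop}\label{prop:response} Let $M$ be as in Lemma \ref{lem:resolvent}, and fix a constant $C_1$. Suppose that $\abs U\leq1$, that $\abs{d^AU}\leq C_1$, and that $E_A(U)\leq z\int\abs U^2$. Then, uniformly in $U$,
$$
\mathcal T(M)\leq\frac{1-s}{4\pi}\int_X\abs U^2+o(g).
$$
\end{prop}

\begin{proof} In this proof $\epsilon_R$ denotes numbers independent of $n$, $A$ and $U$, which tend to $0$ as $R\to\infty$.

In \eqref{kernel} we replace $M$ by $S_{k_R}$, and then $P$ by $P_R$. We estimate both changes as in \eqref{Tbound}. By Lemmas \ref{lem:resolvent} and \ref{lem:bergman} and by \eqref{hs}, the total error is at most $\epsilon_Rg+o(g)$.

When $\inj(x)>R$, the resulting integral in $y$ unfolds to an integral over $\Hyp$. At the other points, both the integral over $X$ and the integral over $\Hyp$ are bounded independently of $n$. In polar coordinates we obtain
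\begin{equation}\label{unfold}
\mathcal T(M)\leq\int_0^\infty k_R(r)\tanh(r/2)\,\Psi(r)\,dr+\epsilon_Rg+o(g),
\end{equation}
where
$$
\Psi(r)={\rm Re}\int\scal{\tau\,d\tilde U(y)}{d\tilde U(x)}\,d\mu .
$$
Here $\mu$ is the Liouville measure of mass $\abs X$ on the unit tangent bundle of $X$. A unit vector is lifted to a vector at $x\in\Hyp$, and $y$ is the point at distance $r$ along its geodesic. The integrand does not depend on the lift.

Define likewise
$$
c(r)={\rm Re}\int\scal{\tilde U(y)}{\tilde U(x)}\,d\mu .
$$
By the mean value property, $c(r)=\int\Phi_t(r)\,d\nu(t)$, where $\nu$ is the spectral measure of $U$ for $\Delta_A$. Its mass is $m=\int\abs U^2$, and $\int t\,d\nu=E_A(U)\leq zm$.

Let $\partial_1$ be the derivative along the geodesic, and $\partial_2$ the derivative along its positive unit normal. Since $\mu$ is invariant under the geodesic flow,
$$
c'=-{\rm Re}\int\scal{\tilde U(y)}{\partial_1\tilde U(x)}\,d\mu,\qquad
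c''=-{\rm Re}\int\scal{\partial_1\tilde U(y)}{\partial_1\tilde U(x)}\,d\mu .
$$
Let $\theta$ be the angle of the geodesic at $x$. Then $\partial_\theta\tilde U(y)=\sinh r\,\partial_2\tilde U(y)$ and $\partial_\theta\big(\partial_2\tilde U(x)\big)=-\partial_1\tilde U(x)$. Integrating by parts in $\theta$,
$$
{\rm Re}\int\scal{\partial_2\tilde U(y)}{\partial_2\tilde U(x)}\,d\mu=-\frac{c'}{\sinh r}.
$$
Thus $\Psi=-c''-c'/\sinh r$, that is, $\tanh(r/2)\,\Psi=-\big(\tanh(r/2)\,c'\big)'$. The integral in \eqref{unfold} therefore equals $\int k_R'\tanh(r/2)\,c'\,dr$.

Since $\abs{c'}\leq m\leq\abs X$, replacing $k_R'$ by $G'$ costs at most $\epsilon_Rg$. We are left with $-\frac1{4\pi}\int Yc'\,dr$, which is at most $\frac{1-s}{4\pi}m$ by Lemma \ref{lem:model}. To conclude, let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:ram}}\label{sec:ram}

Fix $z_0<z<z_1<\frac14$. Write $z=s(1-s)$ with $s>\frac12$, and put $\eta=2s-1\in(0,1)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ near $z_0$ and to $0$ on $[z,\infty)$. For $t>z_0$ define
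$$
\varphi(t)=\frac{\chi(t)}{t-z_0},\qquad f(t)=\int_t^\infty\varphi ,
$$
and put $f=+\infty$ on $(-\infty,z_0]$. Then $f:\mathbb R\to[0,\infty]$ is continuous. For a harmonic potential $A$ and a real function $V\in L^2(X)$ we consider
$$
\mathcal F(A,V)={\rm tr}\,f(\Delta_A+V)+\frac\eta2\int_XV^2 .
$$
We shall prove that a minimizer of $\mathcal F$ has the required properties. The proof has three steps.

\subsection{Step 1: the minimizer}

The functional is non-negative, and it is finite when $V\equiv z$. Along a minimizing sequence we may assume that $A$ converges, by gauge invariance and compactness of the Jacobian. We may also assume that $V$ converges weakly in $L^2$.

The embedding $H^1\subset L^4$ is compact, so each eigenvalue of $\Delta_A+V$ converges. By Fatou's lemma the limit $(A,V)$ is a minimizer. Since $\mathcal F(A,V)$ is finite,
$$
H:=\Delta_A+V>z_0 .
$$

Let $(u_a)$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\lambda_a$, and put $\varphi_a=\varphi(\lambda_a)$. Define
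$$
U=\big(\sqrt{\varphi_a}\,u_a\big)_{\lambda_a<z},\qquad m=\int_X\abs U^2 .
$$
The first variation of $\mathcal F$ with respect to $V$ gives
\begin{equation}\label{euler}
\eta V=\abs U^2 .
\end{equation}
So $V\geq0$, and elliptic regularity shows that $U$ and $V$ are smooth. Next,
$$
\tfrac12\Delta\abs U^2={\rm Re}\scal{\Delta_AU}U-\abs{d^AU}^2\leq(z-V)\abs U^2 .
$$
At a maximum point of $\abs U^2$ the left-hand side is non-negative. In view of \eqref{euler}, this gives
\begin{equation}\label{cap}
0\leq V\leq z,\qquad\abs U^2\leq\eta/4 .
\end{equation}
Consequently $\abs{\Delta_AU}\leq z\abs U\leq1$. We apply the interior gradient estimate in unit balls of $\Hyp$ to the component of $\tilde U$ along an arbitrary unit vector. This gives $\abs{d^AU}\leq C_1$, with $C_1$ absolute. Finally $E_A(U)\leq zm$, because $V\geq0$. So Proposition \ref{prop:response} applies to $U$.

By \eqref{euler}, it only remains to show that $m=o(g)$.

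\subsection{Step 2: the second variation along the Jacobian}

As $\alpha_j$ is co-closed,
$$
\Delta_{A+t\alpha_j}+V=H+tJ^j+t^2\abs{\alpha_j}^2,\qquad J^ju=2i\scal{\alpha_j}{d^Au},
$$
and $J^j$ is symmetric. Put $J^j_{ab}=\scal{J^ju_a}{u_b}_{L^2}$.

We use analytic perturbation theory \cite[Chapter VII]{Ka}. In a suitable eigenbasis, $J^j$ is diagonal on each eigenspace of $H$, and the eigenvalue branches satisfy
$$
\lambda_a'=J^j_{aa},\qquad\lambda_a''=2\int\abs{\alpha_j}^2\abs{u_a}^2-2\sum_{\lambda_b\neq\lambda_a}\frac{\abs{J^j_{ab}}^2}{\lambda_b-\lambda_a}.
$$
Only finitely many branches contribute to $\mathcal F$ for small $t$. Hence
$$
0\leq\frac{d^2}{dt^2}\Big|_{t=0}\mathcal F(A+t\alpha_j,V)=-2\int\abs{\alpha_j}^2\abs U^2+\sum_{a,b}D_{ab}\abs{J^j_{ab}}^2,
$$
where $D_{ab}=(\varphi_a-\varphi_b)/(\lambda_b-\lambda_a)$, to be read as $-\varphi'(\lambda_a)$ when $\lambda_a=\lambda_b$. The right-hand side does not depend on the eigenbasis.

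Put $W_{ab}=\sum_j\abs{J^j_{ab}}^2$, which is symmetric in $a,b$. Summing over $j$ and using Lemma \ref{lem:bergman} and \eqref{cap}, we find
\begin{equation}\label{hessian}
\frac m\pi\leq\sum_{a,b}D_{ab}W_{ab}+o(g).
\end{equation}

\subsection{Step 3: estimate of the right-hand side}

Let $I=\{a:\lambda_a\leq z_1\}$. Since $V\geq0$, we have $\abs I\leq{\rm rank}\,\Pi_A=o(g)$ by Lemma \ref{lem:resolvent}. If neither $a$ nor $b$ is in $I$, then $D_{ab}=0$. There are two other cases.

\medskip
{\bf Both indices in $I$.} On $(z_0,\infty)$, the function $\varphi$ differs from $1/(t-z_0)$ by a bounded Lipschitz function. The corresponding difference quotient of $1/(t-z_0)$ is $1/\big((\lambda_a-z_0)(\lambda_b-z_0)\big)$. Therefore
$$
D_{ab}\leq\varphi_a\varphi_b+C(1+\varphi_a+\varphi_b),
$$
with $C$ depending only on $\varphi$. Bessel's inequality for the orthonormal family $(\alpha_j)$ gives
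$$
W_{ab}\leq4\int\abs{d^Au_a}^2\abs{u_b}^2 .
$$
By \eqref{cap} and Step 1 we deduce that
$$
\sum_{a,b}\varphi_a\varphi_bW_{ab}\leq4\int\abs{d^AU}^2\abs U^2\leq\eta zm\leq\frac\eta4\,m,
\qquad
\sum_{a,b\in I}\varphi_aW_{ab}\leq4C_1^2\abs I .
$$
Moreover
$$
\sum_{a,b\in I}W_{ab}\leq\sum_{a\in I}\sum_j\norm{J^ju_a}_{L^2}^2\leq4z_1(\sup\beta)\abs I .
$$
So these pairs contribute at most $\frac\eta4m+o(g)$.

\medskip
{\bf Exactly one index in $I$.} If $a\in I$ and $b\notin I$, then $D_{ab}\leq\varphi_a/(\lambda_b-z)$, because $\varphi_a=0$ unless $\lambda_a<z$. Let $\Pi$ be the spectral projection of $H$ on $[0,z_1]$, and consider the positive operators
$$
M'=(H+z_1\Pi-z)^{-1},\qquad M''=(H+z_1\Pi_A-z)^{-1}.
$$
Both have norm at most $1/(z_1-z)$. We have $M'u_b=u_b/(\lambda_b-z)$ for $b\notin I$. So the pairs under consideration, in both orders, contribute at most
$$
2\sum_a\varphi_a\sum_j\scal{M'J^ju_a}{J^ju_a}_{L^2}=8\,\mathcal T(M').
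$$
The difference $M'-M''=z_1M'(\Pi_A-\Pi)M''$ has bounded norm and rank $o(g)$. By \eqref{Tbound}, $\mathcal T(M')=\mathcal T(M'')+o(g)$.

Since $V\geq0$ and inversion reverses the order of positive operators, $M''\leq M$. By Proposition \ref{prop:response}, these pairs contribute at most $\frac{2(1-s)}\pi m+o(g)$.

\medskip
Inserting both estimates in \eqref{hessian}, and recalling that $1-2(1-s)=\eta$, we obtain
$$
\eta\Big(\frac1\pi-\frac14\Big)m\leq o(g).
$$
Hence $m=o(g)$, and so $\int_XV=o(g)$. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:shape} and \ref{thm:genus}}\label{sec:end}

\subsection{A test section}

The following construction is in the spirit of \cite{BCG,So}.

\begin{lemme}\label{lem:test} Let $X$ run through an admissible sequence and let $0<\epsilon<1$. For every closed potential $A$ there is a unit section $u$ whose energy density $e=\abs{d^Au}^2$ has two properties:
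\begin{enumerate}[i)]
\item $e\leq C_2$ everywhere, where $C_2$ depends only on $\ell_0$;
\item $\abs{e-\frac14}\leq\epsilon$ outside a set of area $o(g)$.
\end{enumerate}
\end{lemme}

\begin{proof} The bottom of the spectrum of $\Hyp$ is $\frac14$. So there are $R>\ell_0$ and a smooth real radial function $k$, supported in $\{r<R\}$, with $\int_\Hyp k^2=1$ and $\frac14\leq\int_\Hyp\abs{dk}^2\leq\frac14+\epsilon$. Fix also a smooth real radial function $k_0$, supported in $\{r<\ell_0/2\}$, with $\int_\Hyp k_0^2=1$.

Define $v:X\to L^2(X)\oplus L^2(X)$ by
$$
v(x)(y)=e^{i\int_y^xA}\Big(k(d(x,y))\,{\bf 1}_{\{\inj(y)\geq R\}},\ k_0(d(x,y))\,{\bf 1}_{\{\inj(y)<3R\}}\Big).
$$
The integral is taken along the shortest geodesic, which is unique wherever the bracket is non-zero. Then $\abs{d^Av}^2\leq\int_\Hyp\abs{dk}^2+\int_\Hyp\abs{dk_0}^2$.

The injectivity radius is $1$-Lipschitz. So the first component of $v(x)$ has norm $1$ if $\inj(x)\geq2R$, and the second has norm $1$ otherwise. Thus $\abs v\geq1$. Where $\inj(x)>4R$, the second component vanishes and $\abs{d^Av}^2=\int_\Hyp\abs{dk}^2$. We take $u=v/\abs v$ and use \eqref{normalize}.
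\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:dual} and \ref{lem:test} give $\Lambda_1(X)\leq(\frac14+\epsilon)\abs X+o(g)$.

Conversely, let $A$ and $V$ be given by Theorem \ref{thm:ram}. We apply the inequality $\Delta_A+V>z_0$ to the components of any unit section $u$ and sum. This gives
$$
E_A(u)\geq\int_X(z_0-V)=z_0\abs X-o(g).
$$
By Lemma \ref{lem:dual}, $\Lambda_1(X)\geq z_0\abs X-o(g)$. Now let $\epsilon\to0$ and $z_0\to\frac14$, and recall that $\abs X=4\pi(g-1)$. \qed

\subsection{Proof of Theorem \ref{thm:shape}}

Put $\lambda=\lambda_1(X,\rho h,A)$. By Theorem \ref{thm:main}, $\lambda\to\frac14$. Let $u$ and $e$ be as in Lemma \ref{lem:test}. For a real function $\zeta$ we have $\abs{d^A(\zeta u)}^2=\abs{d\zeta}^2+e\zeta^2$. Testing with the components of $\zeta u$ shows that the quadratic form
$$
Q(\zeta)=\int_X\abs{d\zeta}^2+(e-\lambda\rho)\zeta^2
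$$
is non-negative. Moreover $Q(1)\leq\epsilon\abs X+o(g)$ and $Q(\zeta)\leq(1+C_2)\norm\zeta_{H^1}^2$. The Cauchy--Schwarz inequality for $Q$, applied to $1$ and $\zeta$, yields
$$
\norm{e-\lambda\rho}^2_{H^{-1}}\leq(1+C_2)\,\epsilon\abs X+o(g).
$$
On the other hand $\norm{e-\lambda}^2_{L^2}\leq\epsilon^2\abs X+o(g)$. Since $\epsilon$ is arbitrary and $C_2$ does not depend on it, $\lambda^2\norm{\rho-1}^2_{H^{-1}}=o(g)$. \qed

\subsection{Proof of Theorem \ref{thm:genus}}

Let $X_1,X_2$ be closed Riemann surfaces of genera $g_1,g_2\geq1$, with coordinate discs $\{\abs{w_1}<1\}$ and $\{\abs{w_2}<1\}$. For $0<t<1$, remove the discs $\{\abs{w_i}\leq t\}$ and identify the remaining annuli by $w_1w_2=t$. We obtain a Riemann surface $X_t$ of genus $g_1+g_2$.

The neck is separating, so every closed potential $A$ on $X_t$ is exact on it. After a gauge transformation, $A$ vanishes on the neck. It then splits into closed potentials $A_i$ on $X_i$ which vanish on the discs. Let $u_i$ be a unit section on $X_i$ that minimizes $E_{A_i}$.

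Put $\vartheta=\frac\pi2\log\abs{w_1}/\log t$ on the neck. Extend it by $0$ on the side of $X_1$ and by $\frac\pi2$ on the side of $X_2$. Then $u=(\cos\vartheta\,u_1,\sin\vartheta\,u_2)$ is a unit section on $X_t$. By conformal invariance,
$$
E_A(u)\leq E_{A_1}(u_1)+E_{A_2}(u_2)+\int\abs{d\vartheta}^2\leq\Lambda_1(X_1)+\Lambda_1(X_2)+\frac{\pi^3}{2\abs{\log t}} .
$$
We use Lemma \ref{lem:dual}, take the supremum over $A$, let $t\to0$, and minimize over $X_1$ and $X_2$. This gives
$$
\Lambda_1(\Sigma_{g_1+g_2})\leq\Lambda_1(\Sigma_{g_1})+\Lambda_1(\Sigma_{g_2}).
$$

By Fekete's lemma, $\Lambda_1(\Sigma_g)/g$ converges to its infimum $\kappa$. Theorem \ref{thm:all} gives $\kappa\geq c>0$. Surface groups are residually finite, so any closed hyperbolic surface has finite covers whose systoles tend to infinity. These covers form an admissible sequence, and Theorem \ref{thm:main} gives $\kappa\leq\pi$. \qed

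\end{document}
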